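\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsfonts, amssymb, amsmath}

\begin{document}

\title{Spontaneous decay and lifetime of dynamically stable supercurrents in spin-orbit-coupled Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a supercurrent in a uniform Bose gas with spin-orbit and Raman couplings can decay at zero temperature, without walls or impurities, even when its whole Bogoliubov spectrum is real.
The decay proceeds through the simultaneous emission of $s\ge3$ excitations.
At low density, and for any Raman coupling in the double-well regime, we determine the threshold of every channel and show that its leading amplitude never vanishes. These channels cover the whole dynamically stable part of the metastable branch.
At weak Raman coupling we express the decay rate through a correlation function valid for any interaction strength, and find that the known critical velocity for dynamical instability is the center of the decay profile rather than its edge.
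In the Bogoliubov regime the decay sets in at the velocity $c-mc^2/4k_0$, where $c$ is the sound velocity and $2k_0>mc$ is the Raman momentum transfer. We obtain the rate near each threshold in closed form for every $s$.
\end{abstract}

\maketitle

\section{Introduction}

Persistent flow is the most direct manifestation of superfluidity. In a Galilean invariant fluid a current relaxes only by exchanging momentum with walls or impurities, and Landau's criterion tells when this is possible~\cite{Landau}. In gases with Raman-induced spin-orbit coupling~\cite{Lin,Review} the current is not a constant of motion even in the absence of obstacles, and its stability becomes a separate problem~\cite{Zhu,Zheng}.

Ozawa, Pitaevskii, and Stringari~\cite{OPS} showed that a plane-wave supercurrent in these gases is dynamically unstable where the effective mass is negative. They also identified a metastable branch with positive effective mass, on which they found at most an energetic instability. Linear stability analyses have since been carried out for finite wavelengths~\cite{Bhat} and for moving stripes~\cite{Lyu,Traveling}. The two-atom processes allowed by the dressed dispersion have been studied as a decay mechanism of excited states~\cite{LZhang} and as four-wave mixing~\cite{Hung}. Calculations beyond Bogoliubov theory have addressed the damping of excitations above the ground state~\cite{WuLiang,LiangTorma}. To our knowledge, the lifetime of a supercurrent with a real Bogoliubov spectrum has not been determined.

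In the present work we show that such a supercurrent decays spontaneously over a wide range of velocities, and we calculate the rate. In Sec.~II we introduce the model and a sufficient condition for dynamical stability. In Sec.~III we consider low densities and arbitrary Raman coupling, and find an infinite sequence of decay thresholds accumulating at zero velocity. In Sec.~IV we consider weak Raman coupling and finite density. There we derive sum rules for the rate, the critical velocity, and the amplitude for emitting any number of phonons. In Sec.~V we check the two calculations against each other and estimate the size of the effect. We conclude in Sec.~VI.

\section{Hamiltonian and supercurrent state}

We use the model of Ref.~\cite{OPS} in three dimensions, with $N$ atoms in a volume $V$ and density $n=N/V$. In units $\hbar=m=k_0=1$, where the recoil energy is $E_r=1/2$, the Hamiltonian is
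\begin{align}
\mathcal H=\sum_j h(\mathbf p_j)+W,\quad
h(\mathbf p)=\frac{p^2+1}{2}-p_x\sigma_z-b\,\sigma_x .
\label{ham}
\end{align}
Here $b=\Omega/2$, with $\Omega$ the Raman coupling, and the sign of the last term has been fixed by the choice of phase of the state $\downarrow$. Unless otherwise stated, $W$ is a spin-independent contact interaction with $g=4\pi a>0$. The total momentum is conserved, but the current $\sum_j(p_{j,x}-\sigma_z^j)$ is not.

The two branches of $h$ are
\begin{align}
\epsilon_\pm(\mathbf p)=\frac{p^2+1}{2}\pm R(p_x),\quad R(k)=\sqrt{k^2+b^2}.
\end{align}
We write $\epsilon\equiv\epsilon_-$ and note that the lower-branch spinor has two positive components. We assume $0<b<1$, that is $\Omega<4E_r$, so that $\epsilon$ has two minima at $\pm k_{\rm eq}=\pm\sqrt{1-b^2}$. The curvature $\epsilon''=1-b^2/R^3$ is negative only for $|k|<k_*$, where $R(k_*)^3=b^2$.

The supercurrent state is a condensate in the lower branch with momentum $\mathbf k=k\hat{\mathbf x}$, $k>0$, and spinor $\chi$. From now on $R$ stands for $R(k)$. The velocity of the flow is
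\begin{align}
v=\epsilon'(k)=k(1-1/R).
\end{align}
The dynamically unstable region of Ref.~\cite{OPS} is $k<k_*$, and the metastable branch is $k_*<k<k_{\rm eq}$, where $v<0$.

The Bogoliubov amplitudes $u_\pm$ of a mode with momentum $\mathbf q$ obey
\begin{align}
[h(\mathbf k\pm\mathbf q)-\epsilon(k)\mp\omega]u_\pm=-gn\,\chi\,[\chi\cdot(u_++u_-)].
\end{align}
The four frequencies are therefore the roots of
\begin{align}
1+gn\sum_{\pm}\chi\cdot[h(\mathbf k\pm\mathbf q)-\epsilon(k)\mp\omega]^{-1}\chi=0 .
\end{align}
Suppose that
\begin{align}
\epsilon(\mathbf k+\mathbf q)+\epsilon(\mathbf k-\mathbf q)>2\epsilon(k)\quad\text{for all }\mathbf q\neq0 .
\label{stable}
\end{align}
Then the two poles of the term with the upper sign lie to the right of the two poles of the other term. There is one real root between the poles of each pair and one beyond each outermost pole. (If a residue vanishes, the position of that pole is itself an eigenfrequency.) Condition (\ref{stable}) thus guarantees dynamical stability at any density.

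In the following, $\gamma$ denotes the number of elementary decay events per atom and per unit time. We calculate it from the golden rule in the thermodynamic limit. It describes the initial stage of the decay, before the products heat the gas or stimulate further emission.

\section{Decay at low density}

When $gn$ is small compared with the single-particle energies involved, the excitations are free atoms. A group of $s$ condensate atoms can then scatter to the momenta $\mathbf k+\mathbf q_i$, with $\sum_i\mathbf q_i=0$, provided that
\begin{align}
\Delta=\sum_{i=1}^s\left[\epsilon(\mathbf k+\mathbf q_i)-\epsilon(k)\right]
\label{Delta}
\end{align}
vanishes. We call the channel $s$ open if $\min\Delta<0$. Since $\Delta$ grows without bound at large momenta, energy can then be conserved. We call the configuration with all $\mathbf q_i=0$ trivial.

\subsection{Thresholds}

We are going to show that, for $k<k_{\rm eq}$, the channel $s\ge2$ is open if and only if
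\begin{align}
M_s(k)\equiv\min_{0\le y\le\sqrt{1-R}}\left[F(y)-\Lambda_s G(y)\right]<0,
\label{criterion}
\end{align}
where
\begin{align}
F(y)&=k+Ry-2y(1-y^2),\notag\\
G(y)&=(1-y^2)\sqrt{1-y^2-R},\quad
\Lambda_s=\frac{s-2}{\sqrt{s-1}}.
\end{align}
For $k\ge k_{\rm eq}$ all channels are closed, because $\epsilon$ lies above its tangent at $k$.

Transverse momenta only increase $\Delta$, so at the minimum all $\mathbf q_i$ are along $x$ and all atoms have a common velocity $u$. The equation $\epsilon'(p)=u$ has at most three solutions, $p_-<p_0<p_+$. Let us first show that they cannot all be occupied. Together with the solution $p_4$ of $p+p/R(p)=u$, they are the four roots of $(p-u)^2(p^2+b^2)=p^2$, whose sum is $2u$. Differentiating this sum with respect to $u$ and using $dp_4/du<1$, one finds
\begin{align}
T+\frac{1}{\epsilon''(p_0)}>0,\quad
T\equiv\frac{1}{\epsilon''(p_-)}+\frac{1}{\epsilon''(p_+)}>0 .
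\end{align}
Now displace one atom at each of $p_\pm$ by $\tau/\epsilon''(p_\pm)$ and one atom at $p_0$ by $-\tau T$. The total momentum is unchanged. To second order in $\tau$ the energy changes by $(\tau^2/2)\,T\epsilon''(p_0)[T+1/\epsilon''(p_0)]$, which is negative because $\epsilon''(p_0)<0$.

A nontrivial minimum therefore involves exactly two momenta. Let a fraction $\lambda=j/s$ of the atoms have the shift $q=-(1-\lambda)d$, and the others $q=\lambda d$, with $d>0$. The chord joining the two corresponding points of the hyperbola $R(p)$ has a slope $y$, with $|y|<1$, and a height $S>R$ at $p=k$. Conversely, every such pair $(S,y)$ defines a chord. The two shifts solve $(S+yq)^2=(k+q)^2+b^2$, so that
\begin{align}
\lambda(1-\lambda)d^2=\frac{S^2-R^2}{1-y^2},\quad
(1-2\lambda)d=\frac{2(k-Sy)}{1-y^2}.
\end{align}
Since $\Delta/s=\lambda(1-\lambda)d^2/2-(S-R)$, we obtain
\begin{align}
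\frac{\Delta}{s}&=\frac{(S-R)(S-S_y)}{2(1-y^2)},\quad S_y=2(1-y^2)-R,
\label{chord1}\\
\frac{s-2j}{\sqrt{j(s-j)}}&=\frac{2(k-Sy)}{\sqrt{(1-y^2)(S^2-R^2)}}\equiv L(S,y).
\label{chord2}
\end{align}
The left-hand side of (\ref{chord2}) is largest for $j=1$, where it equals $\Lambda_s$. Moreover, $L(S_y,y)=F(y)/G(y)$.

If the channel is open, there is a chord with $R<S<S_y$ and $L(S,y)\le\Lambda_s$. Both inequalities survive the replacement $y\to|y|$, so we take $y\ge0$. If $k-Sy\le0$, then $F=k-S_yy<0$. Otherwise $L$ decreases strictly with $S$ as long as it is positive, and $F/G<\Lambda_s$. In both cases $M_s<0$. The same argument shows that a nontrivial minimum with $\Delta=0$ implies $M_s\le0$.

Conversely, if $M_s<0$, there is a $y$ with $G>0$ and $L(S_y,y)<\Lambda_s$. If $k>Ry$, then $L\to+\infty$ as $S\to R$. Hence $L=\Lambda_s$ for some $S$ between $R$ and $S_y$, which gives a configuration with $j=1$ and $\Delta<0$. If $k\le Ry$, then $R<1-y^2\le b^2/R^2$. The effective mass is then negative and every channel is open. This establishes (\ref{criterion}).

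As $k$ grows, $F$ increases, $G$ decreases, and the range of $y$ shrinks. Thus $M_s(k)$ is continuous and strictly increasing. It is negative for $k<k_*$, as one sees by taking $y=k/R$, and positive at $k_{\rm eq}$. It therefore has a single zero $k_s$. For $k<k_s$ the channel is open, and for $k>k_s$ every nontrivial configuration of $s$ atoms has $\Delta>0$. The thresholds satisfy
\begin{align}
k_*\le k_2<k_3<k_4<\cdots,\quad \lim_{s\to\infty}k_s=k_{\rm eq}.
\label{sequence}
\end{align}
To see that the ordering is strict, consider the minimizing $y$ at $k=k_s$. If $G(y)>0$, then $M_{s+1}(k_s)<0$ because $\Lambda_{s+1}>\Lambda_s$. If $G(y)=0$, then $F$ also vanishes at this end point. It does so at least linearly, whereas $G$ vanishes like a square root, and again $M_{s+1}(k_s)<0$. The limit in (\ref{sequence}) follows from the choice $y=0$, which gives $M_s\le k-\Lambda_s\sqrt{1-R}$.

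For $s=2$, minimizing $F$ gives $27k_2^2=2[2-R(k_2)]^3$ when $b^2<64/125$, or $\Omega<2.86E_r$, and $k_2=k_*$ otherwise. This channel is the lower-branch four-wave mixing of Ref.~\cite{Hung}. It is contained in the Bogoliubov Hamiltonian, where it appears as a dynamical instability. For $k>k_2$, condition (\ref{stable}) holds. All the higher thresholds thus lie in the dynamically stable region and cannot be detected as complex Bogoliubov frequencies.

The thresholds are elementary at both ends of the double-well regime:
\begin{align}
k_s&\to1-\frac1s &&(\Omega\to0),\label{ksmall}\\
\frac{k_s^2}{k_{\rm eq}^2}&\to\frac{s^2-3s+3}{s^2-s+1} &&(\Omega\to4E_r).
\end{align}
In the first limit a spin flip releases the energy $2|v|=2(1-k)$, while sharing its recoil among $s$ atoms costs at least $2/s$. In the second, $F\simeq k-y$ and $G^2\simeq(k_{\rm eq}^2-k^2)/2-y^2$, so that $\Lambda_s^2=(3k_s^2-k_{\rm eq}^2)/(k_{\rm eq}^2-k_s^2)$.

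\subsection{Decay rate}

An open channel need not produce any decay. For example, at $\Omega=0$ spin conservation makes the amplitudes vanish. We now show that no cancellation occurs at any $\Omega$ in the range considered.

Take $k_{s-1}<k<k_s$ with $s\ge3$, so that $s$ is the lowest open channel. There are $N^s/s!$ groups of $s$ atoms, and to leading order in the density
\begin{align}
\gamma=\frac{2\pi n^{s-1}}{s!}\int\prod_{i=1}^{s-1}\frac{d^3q_i}{(2\pi)^3}\,|t_s|^2\,\delta(\Delta).
\label{rate}
\end{align}
The trivial configuration is excluded, and final states in the upper branch, if allowed, would only add to the rate. Here $t_s/V^{s-1}$ is the transition matrix element for $s$ labeled atoms. For $k_0a\ll1$ it is given by the first connected term of the Born series,
\begin{align}
W\left[(\mathcal E-\mathcal H_{\rm free})^{-1}W\right]^{s-2},\quad \mathcal E=s\epsilon(k),
\end{align}
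with $\mathcal H_{\rm free}=\sum_ih(\mathbf p_i)$. This is a sum of tree diagrams, in which $s-1$ collisions link the $s$ atoms.

On the energy shell no proper, nonempty subset of the $\mathbf q_i$ sums to zero. Otherwise the subset and its complement would both belong to closed channels, and $\Delta=0$ would force both to be trivial. Cutting an internal line splits a tree in two, so the momentum shift carried by each line is a sum over such a subset and is nonzero.

In any intermediate state the atoms form clusters of fewer than $s$ members. Each cluster has zero total shift, and at least one is nontrivial. Since the corresponding channels are closed, the $2^s\times2^s$ spin matrix $\mathcal H_{\rm free}-\mathcal E$ is positive definite at these momenta. We can then write
\begin{align}
(\mathcal H_{\rm free}-\mathcal E)^{-1}=\int_0^\infty d\tau\,e^{\tau\mathcal E}\bigotimes_{i=1}^s e^{-\tau h(\mathbf p_i)} .
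\end{align}
In the $\sigma_z$ basis the off-diagonal elements of $h$ are negative, so all elements of $e^{-\tau h}$, and hence of this inverse, are positive. The initial and final spinors have positive components, and each collision contributes the positive factor $g/V$. Every diagram therefore has the sign $(-1)^s$, and
\begin{align}
(-1)^s\,t_s>0
\label{sign}
\end{align}
on the whole energy shell. The same argument applies to unequal positive couplings $g_{\sigma\sigma'}$.

Because $\epsilon''(k)>0$, the shell stays away from the trivial point. It is compact, and $t_s$ is bounded on it. The integral of $\delta(\Delta)$ over the transverse momenta is proportional to $(-\Delta_x)^{s-2}$ where $\Delta_x<0$, with $\Delta_x$ the longitudinal part of (\ref{Delta}). The integral (\ref{rate}) is thus finite and positive. Restoring units, we find
\begin{align}
\gamma=f_s\,E_r\left(\frac{na^2}{k_0}\right)^{s-1},\quad k_{s-1}<k<k_s,
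\label{main1}
\end{align}
where the coefficient $f_s(k,\Omega)$, defined by (\ref{rate}), obeys $0<f_s<\infty$.

Equations (\ref{sequence}) and (\ref{main1}) are our first main result. At sufficiently low density the dynamically stable supercurrents on the metastable branch decay however small their velocity is. The lifetime grows by one power of $k_0/na^2$ each time a threshold is crossed.

For the leading channel the amplitude is
\begin{align}
t_3=-g^2\sum_{(i,j,l)}(\chi_i\cdot\chi)(\chi_l\cdot\chi)\;\chi_j\cdot D_i^{-1}\chi,
\label{t3}
\end{align}
where $D_i=h(\mathbf k-\mathbf q_i)+\epsilon(\mathbf k+\mathbf q_i)-2\epsilon(k)$. The $\chi_i$ are the final spinors, and the sum runs over the six permutations of the atoms.

\section{Decay at weak Raman coupling}

We now remove the restriction to low density and treat the Raman coupling as the perturbation.

\subsection{Sum rules}

In this subsection $W$ can be any spin-independent repulsive potential of finite range and of any strength. The unitary transformation $\exp[i\sum_j(\sigma_z^j+v)x_j]$ turns (\ref{ham}), up to a constant, into
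\begin{align}
\mathcal H_0+vP_x-\frac\Omega2(O+O^\dagger),\quad O=\sum_j\sigma_-^je^{iKx_j}.
\end{align}
Here $\mathcal H_0=\sum_jp_j^2/2+W$, $P_x$ is the total momentum, and $K=2$ is the Raman momentum transfer. At $\Omega=0$ the supercurrent state is the ground state $|0\rangle$ of $\mathcal H_0$, with energy $\mathcal E_0$ and all spins up. Each action of $O$ flips one spin and adds the momentum $K$, so that the current relaxes according to $dv/dt=K\gamma$. To order $\Omega^2$,
\begin{align}
\gamma(v)&=\frac{\pi\Omega^2}{2}A(-Kv),\label{golden}\\
A(E)&=\frac1N\langle0|O^\dagger\,\delta(E-\mathcal H_0+\mathcal E_0)\,O|0\rangle .
\end{align}

Since $\mathcal H_0$ does not act on the spins, the terms in which $O$ and $O^\dagger$ act on different atoms vanish. Using $e^{-iKx_1}p_{1,x}e^{iKx_1}=p_{1,x}+K$ in the remaining terms, one obtains
\begin{align}
A(E)=\left\langle\delta\!\left(E-\mathcal H_0+\mathcal E_0-Kp_{1,x}-K^2/2\right)\right\rangle .
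\end{align}
This is the incoherent dynamic structure factor of the gas without spin-orbit coupling~\cite{VanHove}. It vanishes for $E<0$, so flows with $v>0$ do not decay. Its first three moments are the familiar ones~\cite{Placzek}, namely $1$, $K^2/2$, and $K^4/4+K^2\langle p_x^2\rangle$. In physical units they give
\begin{align}
\int\gamma\,dv=\frac{\pi\Omega^2}{4k_0},\quad
\overline{v}=-\frac{k_0}{m},\quad
\overline{(v-\overline v)^2}=\frac{\langle p_x^2\rangle}{m^2},
\label{sumrules}
\end{align}
where the bar denotes an average with weight $\gamma(v)$.

The velocity $-k_0/m$ is the $\Omega\to0$ limit of the threshold for dynamical instability found in Ref.~\cite{OPS}. According to (\ref{sumrules}), it is the center of the decay profile at every interaction strength. The variance is nonzero in any interacting gas, so part of the decay always takes place at $|v|<k_0/m$.

\subsection{Critical velocity}

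We next consider the Bogoliubov regime $na^3\ll1$, with an arbitrary ratio between $c=\sqrt{gn}$ and $k_0$. The state $O|0\rangle$ contains one magnon, of energy $p^2/2$, and any number $\ell=s-1$ of phonons, of energy
\begin{align}
\omega(q)=\sqrt{e_q(e_q+2c^2)},\quad e_q=q^2/2 .
\end{align}
The channel $s$ opens when $K|v|$ reaches the minimum $E_s$ of
\begin{align}
\sum_{i=1}^\ell\omega(q_i)+\frac12\Big|K\hat{\mathbf x}-\sum_i\mathbf q_i\Big|^2 .
\label{energy}
\end{align}
This function is strictly convex and symmetric in the $\mathbf q_i$. Its minimum is therefore unique and has all $\mathbf q_i=q\hat{\mathbf x}$, as in the multiphonon decay thresholds of liquid helium~\cite{Levinson}. For $K\le c$ one has $q=0$, and there is no decay below $|v|=1$. For $K>c$, which we assume from now on, $q>0$ and the magnon momentum $p$ obeys
\begin{align}
p=\omega'(q)=K-\ell q,\quad
v_s\equiv\frac{E_s}{K}=\frac{\ell\,\omega(q)+p^2/2}{K}.
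\label{vs}
\end{align}

Adding a phonon of zero momentum to the optimal configuration of one channel does not give the optimal configuration of the next. The thresholds thus decrease strictly, $1=v_1>v_2>v_3>\cdots$. As $s\to\infty$ one has $q\to0$ and $p\to c$, so that $E_s\to cK-c^2/2$. This is the spectral edge known from supersonic impurities~\cite{Seetharam}. The limit of the $v_s$, in physical units, is
\begin{align}
v_c=c-\frac{mc^2}{4k_0}.
\label{vc}
\end{align}

Flipping several spins does not lower this value. The inequalities $p^2/2\ge cp_x-c^2/2$ and $\omega(q)\ge cq_x$ show that $j$ magnons and any number of phonons, with total momentum $jK$, have an energy of at least $jKv_c$. For $|v|<v_c$ no process involving finitely many such quasiparticles is allowed.

For the value $gn=0.48E_r$ used in Ref.~\cite{OPS}, Eq.~(\ref{vs}) gives $v_2=0.60$, $v_3=0.50$, and $v_4=0.47$, while $v_c=0.43$. The last value is less than half of the velocity at which the effective mass changes sign. As in Sec.~III, only the channel $s=2$ belongs to the linearized theory.

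\subsection{Multiphonon amplitudes}

It remains to show that each channel contributes and to calculate its strength. To leading order in $\sqrt{na^3}$ the matrix elements of $O=\int d^3r\,e^{iKx}\psi_\downarrow^\dagger\psi_\uparrow$ are sums of tree diagrams. We sum them with the method used by Brown for threshold amplitudes in scalar field theory~\cite{Brown}. In this method the generating function of the tree-level matrix elements of a field, taken between the ground state and outgoing states, solves the classical field equation with only creation terms in its linear part.

Let $\Psi$, $\Phi$, and $B$ be the generating functions for $\psi_\uparrow/\sqrt n$, $\psi_\uparrow^\dagger/\sqrt n$, and $\sqrt V\psi_\downarrow^\dagger$, the last with one outgoing magnon. They obey
\begin{align}
i\partial_t\Psi&=(-\nabla^2/2+U)\Psi,\quad U=c^2(\Phi\Psi-1),\notag\\
-i\partial_tX&=(-\nabla^2/2+U)X,\quad X=\Phi,\,B,
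\label{classical}
\end{align}
where $\Phi$ is independent of $\Psi^*$.

Let $v_s<|v|<v_{s-1}$, and iterate (\ref{classical}) for $\ell$ phonons on the energy shell. A subset of phonons with total momentum $\mathbf Q$ and energy $E_Q$ produces the denominator $|\mathbf p+\mathbf Q|^2/2-p^2/2-E_Q$. If it has at least two members, it also produces $\omega(Q)^2-E_Q^2$. Both are positive. Indeed, merging the subset with the magnon, or into a single phonon, gives a state with fewer quasiparticles, whose energy is at least $E_{s-1}>K|v|$. For the same reason no phonon has zero momentum. The amplitude is thus uniquely determined and continuous on the shell.

When all phonons have the same momentum $q\hat{\mathbf x}$ and the magnon moves along $x$, the iteration can be summed. With $w=\zeta z\,e^{-iqx+i\omega t}$, where $z$ is the generating variable and $\zeta$ a normalization constant, the solution is
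\begin{align}
\Psi&=\frac{1+\alpha w}{1+w},\quad \Phi=\frac{1+w/\alpha}{1+w},\notag\\
B&=e^{-ipx+ip^2t/2}\,\frac{1+\beta w}{1+w},
\label{soliton}
\end{align}
with
\begin{align}
\alpha=\frac{\omega-e_q}{\omega+e_q},\quad
\beta=\frac{\omega-pq+e_q}{\omega-pq-e_q}.
\label{ab}
\end{align}
This is the dark soliton~\cite{Tsuzuki}, continued to imaginary width, together with a wave in its reflectionless potential.

To verify (\ref{soliton}), note that $c^2(1-\alpha)^2/\alpha=q^2$, so that $U=q^2w/(1+w)^2$. The equation for $B$ then reduces to
\begin{align}
(\beta-1)[(\omega-pq)(1+w)-e_q(1-w)]=2e_q(1+\beta w),
\end{align}
which holds for all $w$ by (\ref{ab}). The equation for $\Phi$ is the case $p=0$, and that for $\Psi$ follows from it by $\omega\to-\omega$.

A single phonon has a relative density amplitude $\sqrt{e_q/N\omega}$. Equating this to the linear term $q^2\zeta/c^2$ of $\Phi\Psi-1$ fixes
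\begin{align}
\zeta=\frac{c^2}{2\sqrt{Ne_q\omega}} .
\end{align}
For $\ell\ge1$ the coefficient of $w^\ell$ in $(1+\alpha w)(1+\beta w)/(1+w)^2$ is $(-1)^\ell C$, where $C=1-\alpha\beta+\ell(1-\alpha)(1-\beta)$. Inserting (\ref{ab}) and $p+\ell q=K$, we find
\begin{align}
\langle p;q,\dots,q|O|0\rangle&=\sqrt N\,\ell!\,(-\zeta)^\ell\,C,\label{amp}\\
C&=\frac{Kq^3}{(\omega+e_q)(pq+e_q-\omega)},
\end{align}
where the phonons occupy distinct modes with momenta tending to $q\hat{\mathbf x}$. The amplitude vanishes at $K=0$, as required by spin-rotation symmetry.

As $q$ increases from zero to its value in (\ref{vs}), the energy of these collinear configurations decreases from $E_1$ to $E_s$. Throughout this range $p\ge\omega'(q)>\omega/q$, so that $C>0$. Every energy shell with $v_s<|v|<v_{s-1}$ therefore contains a point where the amplitude is nonzero. By continuity, the rate is strictly positive in the whole interval. Each phonon contributes a factor $c^3/n\propto\sqrt{na^3}$, and hence
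\begin{align}
\gamma=\phi_s\,\frac{\Omega^2}{gn}\,(na^3)^{(s-1)/2},\quad v_s<|v|<v_{s-1},
\label{main2}
\end{align}
with a coefficient $\phi_s>0$ that depends only on $v/c$ and $k_0/mc$.

Close to threshold the shell shrinks to the configuration (\ref{vs}), and (\ref{amp}) determines the rate completely. The Hessian of (\ref{energy}) has the determinant $(\omega'')^{\ell-1}(\omega''+\ell)$ along $x$, and $(p/q)^{\ell-1}K/q$ in each transverse direction. Performing the $3\ell$-dimensional integral over the quadratic form, with a factor $1/\ell!$ for identical phonons, we obtain
\begin{align}
\gamma\simeq{}&\frac{\pi\Omega^2}{2}\,\frac{\ell!\,C^2}{\Gamma(3\ell/2)}
\left[\frac{c^4}{4(2\pi)^{3/2}\,n\,e_q\omega}\right]^{\ell}\notag\\
&\times\frac{(q/p)^{\ell-1}\,q/K}{\sqrt{(\omega'')^{\ell-1}(\omega''+\ell)}}
\left[K(|v|-v_s)\right]^{3\ell/2-1}.
\label{threshold}
\end{align}
All quantities on the right are evaluated at the solution of (\ref{vs}).

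Equations (\ref{vc}), (\ref{main2}), and (\ref{threshold}) are our second main result. They hold at fixed $s$ and to leading order in $\Omega$ and $\sqrt{na^3}$. Higher orders shift and round the thresholds, and (\ref{threshold}) applies outside this narrow region.

\section{Comparison of the two limits}

The two calculations overlap when both $\Omega$ and $gn$ are small. For $c\to0$, Eq.~(\ref{vs}) gives $q=p=2/s$ and $v_s=1/s$, in agreement with (\ref{ksmall}). In the same limit $C=s$. Comparing (\ref{golden}) with (\ref{rate}) shows that $\Omega/2$ times the matrix element (\ref{amp}) must equal $N^{s/2}t_s/V^{s-1}$ in magnitude. At threshold this gives
\begin{align}
|t_s|=b\,s!\left(\frac{gs^2}{4}\right)^{s-1},
\end{align}
and in particular $|t_3|=243\,bg^2/8$.

This value can be checked independently with the Born amplitude (\ref{t3}). At threshold $k=2/3$, and the final momenta are $4/3$, $4/3$, and $-2/3$. To first order in $b$, the overlap of $\chi$ with the spinor at $-2/3$ is $3b/2$, and its overlap with the spinor at $4/3$ is $1$. The two permutations with atom $i$ at $-2/3$ contribute $27b/4$ to the sum. For the other four, $D_i=4/9-b\sigma_x$, and they contribute $189b/8$. The total is $243b/8$, as predicted.

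In this common limit the three-atom rate (\ref{threshold}) reads, in physical units,
\begin{align}
\gamma\simeq\frac{3^{17/2}\pi^2}{4}\,\frac{n^2a^4}{m}
\left(\frac{m\Omega}{k_0^2}\right)^2\left(\frac{m|v|}{k_0}-\frac13\right)^2 .
\label{three}
\end{align}
It has the same dependence on $n$ and $a$ as three-body recombination, but all atoms remain in the gas. For $^{87}$Rb at $n=10^{14}\,\mathrm{cm}^{-3}$ one has $\hbar n^2a^4/m\approx6\times10^{-3}\,\mathrm{s}^{-1}$. With $\Omega=0.5E_r$, and a velocity $0.1k_0/m$ above threshold, Eq.~(\ref{three}) gives the rough estimate $\gamma\sim0.1\,\mathrm{s}^{-1}$.

The decay is thus slow compared with a dipole oscillation, and is better sought in a steady flow. Equivalently, one can hold the condensate at rest with a Raman detuning of magnitude $2k_0|v|$. The momentum kick needed to reach the three-atom channel is appreciably smaller than that needed for dynamical instability. At $\Omega=2E_r$ and low density, for example, $k_{\rm eq}=0.87$, $k_3=0.57$, $k_2=0.42$, and $k_*=0.38$.

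\section{Conclusion}

We have shown that dynamical stability does not protect the supercurrent of a spin-orbit-coupled Bose gas. An infinite sequence of decay channels lies beyond the reach of the linearized theory. At low density these channels extend over the whole metastable branch, for every Raman coupling below $4E_r$. At weak Raman coupling, a finite sound velocity closes them below $v_c=c-mc^2/4k_0$, and the rate near each threshold is given in closed form.

Our rates are leading-order perturbative results. We have not obtained them when $\Omega$ and $gn$ are both comparable to $E_r$. Nor have we considered nonperturbative processes, such as the nucleation of vortices or spin domains, which may limit the lifetime below $v_c$.

\end{document}
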